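\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\qM}{q_{\rm M}}

\title{Figures of equilibrium of stratified planets at finite rotation:\\ existence, Newton's bound and convergence of Laplace's series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly rotating self-gravitating fluids with an arbitrary bounded and stable density stratification. Let $q=\Omega^2R^3/(GM)$, where $R$ is the mean radius. We prove that a figure of equilibrium exists for every stratification and every $q\leq0.157$, a range which contains all the planets of the Solar System. Its flattening satisfies exact and sharp forms of the bounds of Newton and Huygens, which Clairaut obtained to first order in $q$. In particular, it is never flatter than the Maclaurin spheroid with the same mass, volume and angular velocity.

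We also prove, for every stratification, that the expansion of the figure in powers of $q$ converges for $|q|<1/250$, and that Laplace's expansion of the gravity field in spherical harmonics converges down to the surface for $q\leq1/260$. This justifies the theory of figures at the rotation rate of the Earth, $q\approx1/290$, which is nine times larger than the universal radius of convergence given by Lyapunov's method.
\end{abstract}

\section{Introduction}

\paragraph{Equations at stake}
Consider a self-gravitating fluid of mass $M$ which rotates as a solid about the $x_3$ axis with angular velocity $\Omega$. Let $R$ be the radius of the ball with the same volume. In units where $R$, $GM$ and the mean density equal one, relative equilibrium reads
\begin{equation}\label{hydro}
\nabla p=\rho\nabla U\ \text{ in }D_1,\qquad p=0\ \text{ on }\partial D_1,\qquad U=V_\rho+\frac q2(x_1^2+x_2^2),\qquad q=\frac{\Omega^2R^3}{GM}.
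\end{equation}
Here $D_1$ is the fluid domain, $p$ the pressure and $V_\rho$ the Newtonian potential of the density $\rho$. In Clairaut's problem one prescribes the density $\varrho(s)$ on the level surface of $U$ with mean radius $s$, and looks for the shape of these surfaces. The stratification is stable when $\varrho$ is non-increasing. We allow any bounded such function, so that continuous profiles and any number of homogeneous layers are treated together.

\paragraph{Slow rotation}
Let $a$ and $b$ be the equatorial and polar radii. Clairaut \cite{Clairaut} found that, to first order in $q$,
\begin{equation}\label{clairaut}
\tfrac12q\leq1-b/a\leq\tfrac54q .
\end{equation}
The two extremes are the value of Huygens, for a mass concentrated at the centre, and that of Newton, for a homogeneous body. The homogeneous problem is solved exactly by the spheroids of Maclaurin, which exist up to $q\approx0.337$; see \cite{Chandra}.

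Higher approximations form the theory of figures \cite{ZT,Moritz}. It expands the level surfaces in powers of $q$, and the exterior potential in Laplace's series
\begin{equation}\label{laplace}
V_\rho(x)=\frac1r\Big(1-\sum_{n\geq1}J_{2n}\,r^{-2n}P_{2n}(x_3/r)\Big),\qquad r=|x|.
\end{equation}
This series is used on $\partial D_1$, although its convergence is only evident for $r>a$. Lyapunov \cite{Lyapunov} avoided this step, and proved that the expansion in $q$ converges in a disc independent of the stratification. His majorants were evaluated by Kholshevnikov and his collaborators \cite{KE,KK}, who obtained the radius $0.00037$. However, $q\approx0.00345$ for the Earth, $0.083$ for Jupiter and $0.14$ for Saturn. At these rates, and for a general stratification, this leaves three questions: whether a figure exists, whether it obeys an exact form of \eqref{clairaut}, and whether the two series converge.

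\paragraph{Main results}
Theorem \ref{thm1} answers the first two questions at all planetary rates. For every stratification and every
\begin{equation}\label{qstar}
0<q\leq q_*:=6\arctan\tfrac1{\sqrt2}-\tfrac5{\sqrt2}=0.1573\ldots
\end{equation}
there is a figure which is \emph{admissible}: the centred spheroids tangent to its level surfaces have axis ratios between $1/\sqrt2$ and $1$. Moreover, every admissible figure satisfies
\[
\qM(b^2/a^2)\leq q\leq\frac2{a^3}\Big(\frac ab-1\Big),
\]
where $\qM(m)$ is the value of $q$ for the Maclaurin spheroid with squared axis ratio $m$. Both inequalities are sharp, and they reduce to \eqref{clairaut} at first order.

Theorem \ref{thm2} answers the third question for the Earth. If $q<1/250$, the admissible figure is unique and is the sum of its expansion in $q$. If $q\leq1/260$, the series \eqref{laplace} converges to the potential everywhere outside the body and on its surface. We do not obtain convergence at the rates of the giant planets.

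We write the density as a superposition of homogeneous bodies and estimate one body at a time, so that the thresholds do not depend on the stratification. Two tools are used:
\begin{enumerate}
\item a \emph{comparison principle}, by which a nonnegative density that increases towards the poles along a family of similar oblate spheroids has a potential with the same property;
\item a \emph{fixed point formulation} in which the slope and the spacing of the level surfaces are independent bounded unknowns, so that no derivative has to be estimated.
\end{enumerate}

\paragraph{Related works}
Lichtenstein \cite{Lichtenstein} gave another construction of slowly rotating inhomogeneous figures. When an equation of state is prescribed instead of $\varrho$, rotating stars have been obtained by the implicit function theorem \cite{Heilig,JM}, by minimization \cite{AB,Li} and, for differential rotation, by global continuation \cite{SW}. These works do not give an explicit range of uniform rotation valid for all stratifications. Sharp inequalities within the first-order theory are proved by Ragazzo \cite{Ragazzo}. We know of no earlier proof of Newton's bound for exact equilibria in such a range.

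The radius of convergence in $q$ is computed in \cite{KE} for homogeneous bodies and in \cite{KK} for a central point mass. Hubbard, Schubert, Kong and Zhang \cite{HSKZ} examine the convergence of \eqref{laplace} on the surface of single and nested Maclaurin spheroids. Equilibrium matters here, since for a generic topography the spherical harmonic expansion diverges below the smallest enclosing sphere \cite{CCOB}. The relation $J_{2n}=O(q^n)$, and the polynomial structure behind it, are classical \cite{Lyapunov,ZT}. Our contribution to the third question is the range of validity.

\paragraph{Outline of the paper}
Section \ref{s2} fixes the setting and Section \ref{s3} gathers explicit computations. Section \ref{s4} contains the comparison principle and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{s5}.

\section{Notations and conventions}\label{s2}

\emph{Lebesgue measure on $\R^3$ is normalized so that the ball $B_t$ of radius $t$ has volume $|B_t|=t^3$. Unit spheres carry their uniform probability measure $d\omega$.}

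We set $V_\rho(x)=\int\rho(y)|x-y|^{-1}dy$ and $V_D=V_{\mathbf 1_D}$. All bodies are axisymmetric and even in $x_3$, and are described in the variables
\[
X=x_1^2+x_2^2,\qquad Z=x_3^2,\qquad w=Z/(X+Z).
\]
Derivatives in $X$ and $Z$ are taken where $X,Z>0$, except for polynomials. The spherical mean of a function of $w$ is $\langle\phi\rangle=\int_0^1\phi(\mu^2)\,d\mu$.

Unless otherwise stated, $m\in[\frac12,1)$ and $\eps=1-m$. The spheroid $E_m=\{X+Z/m<1\}$ has volume $\sqrt m$, and is bounded in the $(X,Z)$ plane by a segment of slope $-m$. For $m\in[\frac12,1]$ we define the scale invariant quantity
\[
\Q_m[D]=-2(\partial_X-m\partial_Z)V_D .
\]

\begin{definition}
Let $m\in[\frac12,1]$. A body $D$ is \emph{$m$-admissible} if $D=\{X<a^2,\ Z<f(X)\}$, where $f$ is Lipschitz, $f(a^2)=0$ and $m\leq-f'\leq1$. Its equatorial radius is $a>0$, and its polar radius is $b=\sqrt{f(0)}$.
\end{definition}

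Set $\Lambda(\alpha,n)=\{X+Z<\alpha,\ mX+Z<n\}$. Integrating the bounds on $f'$ gives
\begin{equation}\label{incl}
aE_m\subset D\subset\Lambda(a^2,b^2),\qquad \Lambda(X_0+Z_0,mX_0+Z_0)\subset D\quad\text{for }(X_0,Z_0)\in\overline D .
\end{equation}
The boundary of $D$ is also a Lipschitz radial graph $|x|=r(w)$. With $k=-f'$, one has
\begin{equation}\label{kappa}
\kappa:=-2\partial_w\log r=\frac{1-k}{w+k(1-w)}\in\Big[0,\frac{1-m}m\Big].
\end{equation}

\begin{definition}
A \emph{density law} is a finite positive measure $\nu$ on $(0,1]$ with $1\in\operatorname{supp}\nu$ and $\int s^3d\nu(s)=1$. A \emph{configuration} is an increasing family $(D_s)_{0<s\leq1}$ of $\frac12$-admissible bodies with $|D_s|=s^3$. Its density and effective potential are
\[
\rho=\int\mathbf 1_{D_s}\,d\nu(s),\qquad U=V_\rho+\frac q2X .
\]
It is an \emph{admissible figure} if $U=c(s)$ on $\partial D_s$ for all $s$, with $c$ decreasing.
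\end{definition}

The density on $\partial D_s$ is $\varrho(s)=\nu((s,1])$. Every bounded, positive, non-increasing profile with mean one has this form, up to its values at jumps. An admissible figure solves \eqref{hydro} with $p=\int_{c(1)}^U\varrho\circ c^{-1}$.

\section{Technical tools}\label{s3}

The potential of a homogeneous spheroid is (see \cite[Chapter 3]{Chandra})
\[
V_{tE_m}=\frac34\sqrt m\int_0^\infty\Big(t^2-\frac X{1+u}-\frac Z{m+u}\Big)_+\frac{du}{(1+u)\sqrt{m+u}} .
\]
Differentiating and substituting $y=1/(1+u)$, we get
\begin{equation}\label{QE}
\Q_m[tE_m](x)=\tfrac32\eps\sqrt m\,H(y_x),\qquad H(y)=\int_0^yh,\qquad h(y)=\frac{(1-y)\sqrt y}{(1-\eps y)^{3/2}},
\end{equation}
where $y_x$ is the largest $y\in(0,1]$ such that
\begin{equation}\label{yx}
y\Big(X+\frac Z{1-\eps y}\Big)\leq t^2 .
\end{equation}
We define
\[
\qM(m)=\tfrac32\eps\sqrt m\,H(1),\qquad \qM(1)=0,\qquad q_\flat(m)=\tfrac32\eps\sqrt m\,H\big(\tfrac1{1+\eps}\big).
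\]
Since $y_x=1$ in $tE_m$, this spheroid is in equilibrium exactly when $q=\qM(m)$, which is Maclaurin's relation. The substitution $y=(1-p)/(1-\eps p)$ gives
\begin{equation}\label{subst}
h(y)\,|dy|=\sqrt m\,\frac{p\sqrt{1-p}}{(1-\eps p)^2}\,|dp| .
\end{equation}
For $m=\frac12$, setting $p=1-v^2$ yields $H(\frac{2v^2}{1+v^2})=4\sqrt2\,(2\arctan v-v-\frac v{1+v^2})$. Hence in that case $H(1)=2\sqrt2(\pi-3)$, $\qM(\frac12)=\frac32(\pi-3)$ and $q_\flat(\frac12)=q_*$.

\begin{lemma}\label{Hlem}
The following statements hold.
\begin{enumerate}
\item The function $y^{-3/2}H(y)$ is decreasing on $(0,1]$.
\item The function $\qM(m)/(1-m)$ is decreasing on $[\frac12,1)$, with limit $\frac25$ at $1$.
\item For $0<t<1$, one has $H(t^2)/H(1)>|E_m\cap B_t|/|E_m|$.
\item For $0<y\leq1$, one has $\dfrac{\eps y^2}{1-\eps y}\,h(y)\leq\dfrac56H(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This holds because $(1-y)(1-\eps y)^{-3/2}$ is decreasing when $\eps\leq\frac12$.

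2. By \eqref{subst}, $\qM(m)/\eps=\frac32(1-\eps)\sum_{j\geq0}c_j\eps^j$, with $c_j=(j+1)\int_0^1p^{j+1}\sqrt{1-p}\,dp$. We have $c_0=\frac4{15}$ and $j(c_j-c_{j-1})=\frac{2-j}{2j+5}c_{j-1}$, so that $c_j\leq c_1=\frac{32}{105}$. The derivative of $(1-\eps)\sum c_j\eps^j$ with respect to $\eps$ is therefore at least
\[
\frac4{105}-\frac{32}{105}\cdot\frac1{11}\sum_{j\geq3}(j-2)2^{1-j}=\frac4{105}-\frac{32}{1155}>0 .
\]

3. For $m\leq t^2\leq1$, slicing by spheres gives
\begin{equation}\label{belt}
|E_m\setminus B_t|=\int_t^13r\sqrt{m(1-r^2)/\eps}\,dr=\eps^{-1/2}(1-t^2)^{3/2}\,|E_m| .
\end{equation}
In this range it thus suffices to prove that $H(1)^{-1}\int_{1-P}^1h<\sqrt2\,P^{3/2}$ for $0<P\leq\frac12$. The ratio of the functions $h$ with parameters $\frac12$ and $\eps$ is non-decreasing, so the left-hand side is largest when $\eps=\frac12$. It then equals $I/(\pi-3)$, where
\[
I=\int_0^P\frac{p\sqrt{1-p}}{(1+p)^{3/2}}\,dp\leq\int_0^P\frac{p\,dp}{(1+p/2)^4}=\frac{P^2(3+P/2)}{6(1+P/2)^3}.
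\]
The inequality follows by comparing logarithmic derivatives, since $\frac{2-p}{1-p^2}\geq\frac4{2+p}$. The maximum of $\sqrt P(1+P/2)^{-3}$ is attained at $P=\frac25$ and is less than $0.367$. Hence $I\leq\frac{13}{24}\cdot0.367\,P^{3/2}<\frac15P^{3/2}$, and we conclude because $5(\pi-3)>1/\sqrt2$. For $t^2<m$ we have $|E_m\cap B_t|=t^3$, and the claim follows from item 1 and the case $t^2=m$.

4. By items 1 and 2, $H(y)\geq y^{3/2}H(1)\geq4y^{3/2}/(15\sqrt m)$. Next, the convex function $\frac58(1-y/2)^{5/2}$ lies above its tangent at $y=0.72$, which is
\[
0.4928-0.4y=y(1-y)+(y-0.7)^2+0.0028 .
\]
Since $\eps\sqrt m\leq2^{-3/2}$, we obtain
\[
\frac{\eps y^2h(y)}{(1-\eps y)H(y)}\leq\frac{15}4\eps\sqrt m\,\frac{y(1-y)}{(1-y/2)^{5/2}}\leq\frac{75}{64\sqrt2}<\frac56.\qedhere
\]
\end{proof}

The next lemma uses the two-point reflection argument of symmetrization theory \cite{BT}.

\begin{lemma}\label{refl}
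Let $K(t)=\sum K_jt^j$ with $K_j\geq0$ and $\sum K_j<\infty$, and let $\sigma$ be bounded and non-decreasing on $[0,1]$. Then $F(\omega)=\int_{S^2}K(\omega\cdot\omega')\sigma(\omega_3'^2)\,d\omega'$ is a non-decreasing function of $\omega_3^2$.
\end{lemma}

\begin{proof}
Odd powers do not contribute, so we may assume that $K$ is a non-decreasing function of $t^2$. Take $\omega^\pm$ on the same meridian, with $\omega_3^+>\omega_3^-\geq0$. Write $\omega^\pm=\alpha l\pm\beta n$, with $l,n$ orthonormal and $\alpha,\beta>0$. Then $l_3n_3>0$, and the vertical axis lies in the span of $l$ and $n$. If $S$ is the reflection across $n^\perp$, then
\[
F(\omega^+)-F(\omega^-)=\frac12\int\big[K(\omega^+\!\cdot\omega')-K(\omega^-\!\cdot\omega')\big]\big[\sigma(\omega_3'^2)-\sigma((S\omega')_3^2)\big]d\omega' .
\]
Both $(\omega^+\!\cdot\omega')^2-(\omega^-\!\cdot\omega')^2$ and $\omega_3'^2-(S\omega')_3^2$ are positive multiples of $(l\cdot\omega')(n\cdot\omega')$. Hence the integrand is nonnegative.
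\end{proof}

We now use the classical shift of dimension for axially symmetric potentials \cite{Weinstein}. A function of $(X,Z)$ can be viewed as a function on $\R^i\times\R^j=\R^d$, with $X$ and $Z$ the squared norms of the two components. For $\omega'\in S^{d-1}$ we write $w'$ for the value of $w$ at $\omega'$, and $\gamma$ for the angle between $\omega'$ and the point of evaluation.

\begin{lemma}\label{formulas}
Let $D$ be $\frac12$-admissible, with $r$ and $\kappa$ as in \eqref{kappa}. Set
\[
\mathcal I_{i,j}[\phi](x)=\int_{S^{d-1}}\phi(w')\,\Big|\frac x{r(w')}-\omega'\Big|^{2-d}d\omega' .
\]
Then
\begin{gather*}
-2\partial_XV_D=\mathcal I_{4,1}[1-w\kappa],\qquad -2\partial_ZV_D=\mathcal I_{2,3}[1+(1-w)\kappa],\\
2(\partial_X-\partial_Z)V_D=\tfrac35\,\mathcal I_{4,3}[\kappa].
\end{gather*}
These functions are bounded by a universal constant.
\end{lemma}

\begin{proof}
On functions of $(X,Z)$, the Laplacian of $\R^i\times\R^j$ is $\Delta_{i,j}=4X\partial_X^2+2i\partial_X+4Z\partial_Z^2+2j\partial_Z$. Assume first that $r$ is smooth, and replace $\mathbf 1_D$ by $F=\Theta(\log(|x|/r(w)))$, where $\Theta$ is a smooth step from $1$ to $0$. Differentiating $\Delta_{2,1}V=-3F$, with $V=V_F$, gives
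\[
\Delta_{4,1}V_X=-3F_X,\qquad\Delta_{2,3}V_Z=-3F_Z,\qquad\Delta_{4,3}(V_X-V_Z)=-3(F_X-F_Z).
\]
Here $2|x|^2F_X=(1-w\kappa)\Theta'$ and $2|x|^2F_Z=(1+(1-w)\kappa)\Theta'$. The three unknowns are smooth and decay at infinity, and the decaying solution of $-\Delta u=\phi$ in $\R^d$ is
\[
u(x)=\frac1{d-2}\iint\phi(t\omega')\,|x-t\omega'|^{2-d}\,t^{d-1}dt\,d\omega' .
\]
We let $-\Theta'$ tend to the Dirac mass at $0$, and then remove the smoothness assumption on $r$ by mollification. Dominated convergence applies, because $|x/t-\omega'|\geq\sin\gamma$ and $(\sin\gamma)^{2-d}$ is integrable on $S^{d-1}$. The same bound and $0\leq\kappa\leq1$ give the last statement.
\end{proof}

For $|z|<1$ or $z=1$ we set, with principal branches,
\[
N_d(z,\gamma)=(1-ze^{i\gamma})^{1-d/2}(1-ze^{-i\gamma})^{1-d/2}.
\]

\begin{lemma}\label{complex}
Let $d\geq3$, $0<\theta<1$ and $z=e^{-v+i\phi}$, with $v\geq0$ and $|\phi|\leq\theta v$. Then
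\[
|z-e^{\pm i\gamma}|\geq\frac{\sin\gamma}{1+\theta},\qquad\int_{S^{d-1}}N_d\,d\omega'=1,\qquad\int_{S^{d-1}}|N_d|\,d\omega'\leq(1-\theta^2)^{(2-d)/4}.
\]
\end{lemma}

\begin{proof}
We have $\big|z-|z|\big|\leq\theta ve^{-v}\leq\theta(1-|z|)\leq\theta|z-e^{\pm i\gamma}|$ and $\big||z|-e^{\pm i\gamma}\big|\geq\sin\gamma$, which gives the first claim. The second is Newton's shell theorem for $z\in[0,1]$, and extends to $|z|<1$ by analyticity.

For the third, let $C=\cosh v$ and $t=\cos\gamma$. We claim that $v^2(1-Ct)_+\leq(C-t)^2$. If $t\geq-\frac12$, this follows from $v^2\leq2(C-1)$ and
\[
(C-t)^2-2(C-1)(1-Ct)=(1+2t)(C-1)^2+(1-t)^2 .
\]
If $t<-\frac12$, it follows from $1-Ct\leq C-t$ and $v^2\leq\frac32+\frac{v^2}2+\frac{v^4}{24}\leq C-t$. Consequently
\[
|\cosh(v-i\phi)-t|^2=(C-t)^2+2Ct(1-\cos\phi)-\sin^2\phi\geq(C-t)^2-\phi^2(1-Ct)_+\geq(1-\theta^2)(C-t)^2 .
\]
Since $1-2zt+z^2=2z(\cosh(v-i\phi)-t)$, we get $|N_d(z,\gamma)|\leq(1-\theta^2)^{(2-d)/4}N_d(|z|,\gamma)$. It remains to integrate.
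\end{proof}

\section{Existence and bounds on the flattening}\label{s4}

The level surface of $U$ through a point has slope $-m$ exactly when $\int\Q_m[D_s]\,d\nu=q$ there. We therefore look for lower bounds on $\Q_m[D]$ which are proportional to $|D|$.

\subsection{Comparison with spheroids}

We use the spheroidal coordinates
\[
x=\Phi_\lambda(\omega)=\big(\sqrt{\lambda^2+\eps}\,\omega_1,\ \sqrt{\lambda^2+\eps}\,\omega_2,\ \lambda\omega_3\big),\qquad\lambda>0,\quad\omega\in S^2 .
\]
The surface $\partial E_m$ corresponds to $\lambda=\sqrt m$.

\begin{lemma}\label{layer}
Let $\sigma\geq0$ be bounded and non-decreasing on $[0,1]$. Then
\[
v(x)=\int_{S^2}\frac{\sigma(\omega_3'^2)}{|x-\Phi_{\sqrt m}(\omega')|}\,d\omega'
\]
is non-increasing in the direction $(1,-m)$ of the $(X,Z)$ plane.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by its Bernstein polynomials, which are nonnegative and non-decreasing, we may assume that $\sigma$ is a polynomial. As $v$ is continuous, it suffices to prove that $u:=v_X-mv_Z\leq0$ away from $\partial E_m$.

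\emph{Step 1: confocal spheroids.} By separation of variables \cite{Hobson}, the density $P_n(\omega_3')\,d\omega'$ on $\partial E_m$ has a potential of the form $f_n(\lambda)P_n(\omega_3)$, which is a polynomial in $x$ inside $E_m$. Evaluating at $\omega=(0,0,1)$ gives $f_n(\lambda)=\int K_\lambda(\omega_3')P_n(\omega_3')\,d\omega'$, where
\[
K_\lambda(t)=\big(1+\lambda^2-2\lambda\sqrt m\,t-\eps t^2\big)^{-1/2}.
\]
By the Funk--Hecke formula and linearity, $v(\Phi_\lambda(\omega))=\int K_\lambda(\omega\cdot\omega')\sigma(\omega_3'^2)\,d\omega'$. For $\lambda\neq\sqrt m$, the kernel $K_\lambda$ satisfies the assumptions of Lemma \ref{refl}. Hence
\begin{equation}\label{confocal}
v_X-kv_Z\leq0,\qquad k:=\frac{\lambda^2}{\lambda^2+\eps}.
\end{equation}
Notice that $k>m$ outside $\overline{E_m}$, and that $0\leq k<m$ in $E_m$.

\emph{Step 2: the exterior.} If $v_Z\leq0$, then $u\leq(k-m)v_Z\leq0$ by \eqref{confocal}. Suppose that $v_Z>0$. By the Cauchy--Schwarz inequality, the vector $n=(mx_1,mx_2,x_3)$ satisfies $n\cdot(x-y)\geq0$ for all $y\in\partial E_m$. Since $\sigma\geq0$, we get $2(mXv_X+Zv_Z)=n\cdot\nabla v\leq0$. Thus $v_X\leq0$, and again $u\leq0$.

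\emph{Step 3: the interior.} On the closed triangle $\{X,Z\geq0,\ X+Z/m\leq1\}$, the function $v$ is a polynomial in $(X,Z)$, and \eqref{confocal} holds by continuity. Laplace's equation reads
\begin{equation}\label{harm}
Xv_{XX}+Zv_{ZZ}+v_X+\tfrac12v_Z=0 .
\end{equation}
Applying $\partial_X-m\partial_Z$, we find
\begin{equation}\label{equ}
Xu_{XX}+Zu_{ZZ}+2u_X+\tfrac32u_Z=\eps\,v_{XZ}.
\end{equation}
Suppose that $u$ has a positive maximum on the triangle. By \eqref{confocal}, it is not attained on the hypotenuse. At a maximum point we have $0<u\leq(k-m)v_Z$, so that $v_Z<0$ and $v_X\leq kv_Z\leq0$. Whether or not this point lies on a coordinate axis, we also have
\[
u_X\leq0,\qquad u_Z\leq0,\qquad Xu_X=Zu_Z=0,\qquad Xu_{XX}\leq0,\qquad Zu_{ZZ}\leq0 .
\]
Then \eqref{equ} gives $v_{XZ}\leq0$. Therefore $Xv_{XX}=mXv_{XZ}\leq0$ and $mZv_{ZZ}=Zv_{XZ}\leq0$. The left-hand side of \eqref{harm} is thus negative, a contradiction.
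\end{proof}

\begin{proposition}\label{comparison}
If $D$ is $m$-admissible with equatorial radius $a$, then
\[
\Q_m[D]\geq\Q_m[aE_m]\qquad\text{and}\qquad\Q_1[D]\leq0\qquad\text{for all }X,Z>0 .
\]
\end{proposition}

\begin{proof}
In the coordinates $x=t\,\Phi_{\sqrt m}(\omega)$, the volume element is $3\sqrt m\,t^2dt\,d\omega$. Since $-f'\geq m$, the set $D\cap\partial(tE_m)$ has the form $\{\omega_3^2>w_t\}$. So $V_D-V_{aE_m}$ is a positive superposition of dilates of the potentials of Lemma \ref{layer}, and the first inequality follows.

Since $-f'\leq1$, the indicator of $D\cap\partial B_t$ is a non-increasing function of $w$. We apply Lemma \ref{refl} to its opposite, with the kernel $(|x|^2+t^2-2|x|t\,\omega\cdot\omega')^{-1/2}$ for $t\neq|x|$, and integrate in $t$. This shows that $V_D$ is non-increasing in $w$ on each sphere, which is the second inequality.
\end{proof}

\subsection{A priori estimates}

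Our first bound holds on a fixed region, and will give existence.

\begin{proposition}\label{rough}
Let $T_m=\{X/(1+\eps)+Z\leq1\}$, and let $D$ be $m$-admissible with $|D|=s^3$. Then $\overline D\subset sT_m$. If $s\leq1$, then $\Q_m[D]\geq q_\flat(m)\,s^3$ on $T_m$.
\end{proposition}

\begin{proof}
Let $x\in\overline D\setminus\{0\}$. By scaling, assume that $|x|=1$, and set $n=mX+Z\in[m,1]$. By \eqref{incl}, $D\supset\Lambda(1,n)\supset E_n$. Hence
\[
s^2\geq n^{1/3}\geq\frac{1+n-m}{2-m}=\frac X{1+\eps}+Z .
\]
The middle inequality holds at $n=1$, at $n=m$ because $m(2-m)^3\geq1$, and in between by concavity.

Now let $s\leq1$ and $x\in T_m$. Since $D\subset B_a$, we have $a\geq s$, so $y=s^2/(1+\eps)$ satisfies \eqref{yx} with $t=a$. We conclude by Proposition \ref{comparison}, formula \eqref{QE} and Lemma \ref{Hlem}(1).
\end{proof}

The second bound is an equality for spheroids, and will give Newton's inequality.

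\begin{proposition}\label{sharp}
Let $D\subset D'$ be $m$-admissible. Let $a,b$ be the radii of $D'$, and define $\zeta\in[0,1]$ by $b^2/a^2=m+\eps\zeta$. Then
\[
\inf_{\overline{D'}}\Q_m[D]\geq e^{-\zeta}\,\qM(m)\,\frac{|D|}{|D'|}.
\]
The inequality is strict if $\zeta=0$ and $D\neq D'$.
\end{proposition}

\begin{proof}
By scaling, assume that $a=1$. Then $E_m\subset D'\subset\Lambda:=\Lambda(1,m+\eps\zeta)$. Let $t\leq1$ be the equatorial radius of $D$.

\emph{Step 1: the potential.} For $0\leq y\leq1$, the form $X+Z/(1-\eps y)$ is a convex combination of $X+Z$ and $X+Z/m$. Its maximum on $\overline\Lambda$ is thus attained at the corner $(1-\zeta,\zeta)$. By \eqref{yx}, we have $y_x\geq y(\zeta)$ on $\overline\Lambda$, where $y(\zeta)$ solves
\[
y+\zeta\,\frac{\eps y^2}{1-\eps y}=t^2 .
\]
Here $y(0)=t^2$ and $0\leq-y'(\zeta)\leq\eps y^2/(1-\eps y)$. Lemma \ref{Hlem}(4) gives $H(y(\zeta))\geq e^{-5\zeta/6}H(t^2)$. By Proposition \ref{comparison} and Lemma \ref{Hlem}(3),
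\begin{equation}\label{step1}
\inf_{\overline{D'}}\Q_m[D]\geq e^{-5\zeta/6}\,\qM(m)\,\frac{|E_m\cap B_t|}{|E_m|},
\end{equation}
with strict inequality if $t<1$. This is the case when $\zeta=0$ and $D\neq D'$, since then $tE_m\subset D\subsetneq E_m$.

\emph{Step 2: the volumes.} It remains to prove that
\begin{equation}\label{step2}
\frac{|D|}{|D'|}\leq\Big(1+\frac\zeta6\Big)\frac{|E_m\cap B_t|}{|E_m|}.
\end{equation}
If $t^2\leq m$, this follows from $D\subset B_t\subset E_m\subset D'$. Otherwise, set
\[
\mu=\sqrt{(1-t^2)/\eps}\in[0,1),\qquad P=|\Lambda\cap B_t|,\qquad P_0=|E_m\cap B_t|,\qquad S=|E_m\setminus B_t| .
\]
Since $|D|\leq P$ and $|D'|\geq|D|+S$, we have
\[
\frac{|D|}{|D'|}\leq\frac P{P+S}=\frac{P_0}{|E_m|}\Big(1+\frac S{P_0}\cdot\frac{P-P_0}{P+S}\Big).
\]
By \eqref{belt}, $S/P_0=\eps\mu^3/(1-\eps\mu^3)\leq\mu^3$. Also $P+S\geq\sqrt m$.

To bound $P-P_0$, we slice by the surfaces $mX+Z=n$, for $m<n<m+\eps\zeta$. The corresponding shell has volume $\frac3{2m}\sqrt n\,dn$, uniformly distributed in $x_3$. Its part in $B_t$ is $\{Z>(n-mt^2)/\eps\}$, and has volume
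\[
\frac3{2m}\Big(\sqrt n-\sqrt{(n-mt^2)/\eps}\Big)_+dn .
\]
This expression is non-increasing in $n$. Therefore $P-P_0\leq\frac{3\eps\zeta}{2\sqrt m}(1-\mu)$, and
\[
\frac S{P_0}\cdot\frac{P-P_0}{P+S}\leq\frac32\mu^3(1-\mu)\,\zeta\leq\frac{81}{512}\,\zeta\leq\frac\zeta6 .
\]
This proves \eqref{step2}, and the proposition follows from \eqref{step1}.
\end{proof}

\begin{lemma}\label{Ulem}
Let $\nu$ be a density law and $q>0$. There is $C=C(\nu)$ such that every configuration satisfies, on $T_{1/2}$,
\begin{equation}\label{cone}
-C\leq U_Z\leq-q_*,\qquad U_X-U_Z\geq\frac q2,\qquad U_X-\frac12U_Z\leq\frac{q-q_*}2 .
\end{equation}
For an admissible figure, let $m$ be the largest number such that all the bodies $D_s$ are $m$-admissible. Then $m<1$ and
\begin{equation}\label{touch}
q\geq\inf_{\overline{D_1}}\int\Q_m[D_s]\,d\nu(s)\geq q_\flat(m).
\end{equation}
\end{lemma}

\begin{proof}
For every $m\in[\frac12,1]$ we have
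\begin{equation}\label{ident}
-2(U_X-mU_Z)=\int\Q_m[D_s]\,d\nu(s)-q .
\end{equation}
The last two inequalities in \eqref{cone} follow from Propositions \ref{comparison} and \ref{rough}. Subtracting them gives $U_Z\leq-q_*$, and Lemma \ref{formulas} gives $U_Z\geq-C$.

In a figure with $q>0$ the bodies cannot all be balls, so $m<1$. On $\partial D_s$ we have $-f'=U_X/U_Z$. By the definition of $m$, there is a sequence of points of $\overline{D_1}$ along which $U_X/U_Z\to m$. Since $U_Z$ is bounded, \eqref{ident} tends to zero along this sequence. This gives the first inequality in \eqref{touch}. The second follows from Proposition \ref{rough}.
\end{proof}

\subsection{Existence and the inequalities of Newton and Huygens}

\begin{theorem}\label{thm1}
Let $\nu$ be any density law.
\begin{enumerate}
\item For every $q\in(0,q_*]$, with $q_*$ given by \eqref{qstar}, there exists an admissible figure.
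\item For every admissible figure with $q>0$, the radii $a,b$ of $D_1$ satisfy
\begin{equation}\label{NH}
\qM(b^2/a^2)\leq q\leq\frac2{a^3}\Big(\frac ab-1\Big).
\end{equation}
Equality holds on the left if and only if the body is a homogeneous Maclaurin spheroid.
\end{enumerate}
\end{theorem}

The function $\qM$ decreases on $[\frac12,1]$ from $\frac32(\pi-3)>q_*$ to $0$. For $q\leq q_*$, the left inequality thus says that $b/a$ is at least the axis ratio of the rounder of the two Maclaurin spheroids with the same $q$.

\begin{proof}
\emph{Existence.} We maximize a convex functional over a class of rearrangements, in the manner of \cite{Burton}. For a configuration, let
\[
\mathcal E(\rho)=\frac12\int\rho V_\rho+\frac q2\int\rho X .
\]
All the bodies lie in $T:=T_{1/2}$ and have $1$-Lipschitz profiles. From a maximizing sequence we can therefore extract a subsequence whose profiles converge uniformly for every rational $s$. For irrational $s$, we define $D_s$ as the union of the limit bodies with smaller rational index. This gives a configuration. Since the families are increasing and $|D_s|=s^3$, the indicators converge in $L^1$ for every $s$. The densities are uniformly bounded, so the limit configuration maximizes $\mathcal E$.

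Let $\rho$ and $U$ be its density and effective potential. By \eqref{cone}, we have $U_Z<0$ and $\frac12\leq U_X/U_Z\leq1$ on $T$. Let $c_0$ be the maximum of $U$ on the spheroidal surface $\partial T$. For $c_0<c<U(0)$, the implicit function theorem shows that $\{x\in T:U>c\}$ is a $\frac12$-admissible body. The same holds for $c=c_0$ by passing to the limit. Its volume is continuous and strictly decreasing in $c$, and tends to $0$ as $c\to U(0)$. For $c=c_0$ its closure meets $\partial T$, so its volume is at least $1$ by Proposition \ref{rough}.

The superlevel sets $D_s^+$ of volume $s^3$, $0<s\leq1$, therefore form a configuration. Let $\rho^+$ be its density. Since $D_s\subset T$, we have $\int_{D_s^+}U\geq\int_{D_s}U$ for all $s$, whence $\int U(\rho^+-\rho)\geq0$. By maximality,
\[
0\geq\mathcal E(\rho^+)-\mathcal E(\rho)=\int U(\rho^+-\rho)+\frac12\int(\rho^+-\rho)V_{\rho^+-\rho}.
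\]
The Newtonian kernel is positive definite, so $\rho^+=\rho$ almost everywhere. Thus $(D_s^+)$ is an admissible figure.

\emph{Newton's inequality.} Let $m$ be as in Lemma \ref{Ulem}, and write $b^2/a^2=m+\eps\zeta$, so that $1-b^2/a^2=(1-\zeta)(1-m)$. By \eqref{touch}, Proposition \ref{sharp} with $D'=D_1$, and Lemma \ref{Hlem}(2),
\[
q\geq e^{-\zeta}\qM(m)\int s^3d\nu(s)\geq(1-\zeta)\,\qM(m)\geq\qM(b^2/a^2).
\]
Equality forces $\zeta=0$, so that $D_1$ is a spheroid. The strict inequality in Proposition \ref{sharp} then forces $\nu((0,1))=0$. The converse is Maclaurin's relation.

\emph{Huygens' inequality.} The mean of $V_\rho$ on $\partial B_r$ is at most $1/r$, with equality for $r\geq a$. By Proposition \ref{comparison}, $V_\rho$ is smallest at the poles of this sphere and largest on its equator. Hence $V_\rho\leq1/b$ at the poles of $D_1$, and $V_\rho\geq1/a$ on its equator. Since $U$ is constant on $\partial D_1$, we get $qa^2/2\leq1/b-1/a$.
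\end{proof}

\begin{remark}
The right inequality in \eqref{NH} becomes an equality in the limit where the mass concentrates at the centre, since then $V_\rho\to1/r$ on $\partial D_1$.

Admissibility propagates when $0<q<q_*$. Indeed, \eqref{cone} and \eqref{touch} show that the slopes $-f'$ of an admissible figure lie in a compact subset of $(\frac12,1)$. A family of figures whose slopes vary continuously in the uniform norm thus cannot leave the admissible class in this range.
\end{remark}

\section{Convergence of the series}\label{s5}

We fix a density law $\nu$. The mean density inside the level $s$ is
\[
\bar\varrho(s)=\int\min\big(1,(s'/s)^3\big)\,d\nu(s')\geq1 .
\]

\subsection{Fixed point formulation}

Consider an admissible figure with $0<q\leq q_*$. By \eqref{cone}, the $C^1$ function $U$ has a negative radial derivative on $\overline{D_1}\setminus\{0\}$. The radius of a level surface and the enclosed volume are therefore $C^1$ functions of the level, with nonzero derivatives. We may thus write $\partial D_s$ as $|x|=r(s,w)=se^{\xi(s,w)}$, and define on $(0,1]\times(0,1)$
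\[
\kappa=-2\partial_w\log r,\qquad\beta=s\,\partial_s\log r>0 .
\]
The constraint $\langle e^{3\xi}\rangle=1$ determines $\xi$ from $\kappa$:
\begin{equation}\label{xi}
\xi=\xi_0-\tfrac13\log\langle e^{3\xi_0}\rangle,\qquad\text{where }\partial_w\xi_0=-\kappa/2,\quad\langle\xi_0\rangle=0 .
\end{equation}

At the point of $\partial D_s$ with coordinate $w$, let $A_1=-2\partial_XV_\rho$, $A_3=-2\partial_ZV_\rho$ and $W=A_3-A_1$. In the variables $(r,w)$ we have $\partial_wU=-\frac12r^2(W+q)$ and $r\partial_rU=-s^2\bar\varrho(s)\,g$, where
\begin{equation}\label{g}
g=\frac{e^{2\xi}}{\bar\varrho}\big((1-w)(A_1-q)+wA_3\big).
\end{equation}
We differentiate $U(r(s,w),w)=c(s)$ in $w$ and in $s$. Together with $\langle e^{3\xi}\beta\rangle=1$, which follows from $\langle r^3\rangle=s^3$, this gives
\begin{equation}\label{fixed}
\kappa=\frac{e^{2\xi}(W+q)}{\bar\varrho\,g},\qquad\log\beta=-\log g-\log\langle e^{3\xi}/g\rangle .
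\end{equation}

We now express $A_1$, $A_3$ and $W$ in terms of $(\kappa,\beta)$. Given $s,s',w,w'$, set
\[
u=\int_{s'}^s\beta(t,w)\,\frac{dt}t,\qquad\delta=\frac12\int_w^{w'}\kappa(s',t)\,dt,
\]
so that $r(s,w)/r(s',w')=e^{u+\delta}$. Define
\begin{align*}
z&=e^{u}, & p&=1, & \tilde p&=1 &&\text{if }s\leq s',\\
z&=e^{-u}, & p&=(s'/s)^3e^{3\xi(s',w)-3\xi(s,w)}, & \tilde p&=z^5 &&\text{if }s>s'.
\end{align*}
For a figure, $p=z^3$ in the second case. Fix $\omega\in S^{d-1}$ with coordinate $w$, let $\gamma$ be its angle with $\omega'$, and set
\[
\Pi=\prod_\pm\Big(1+\frac{e^u(e^\delta-1)}{e^u-e^{\pm i\gamma}}\Big),\qquad\mathcal J_{i,j}[\phi]=\int_{S^{d-1}}\phi\;N_d(z,\gamma)\,\Pi^{1-d/2}\,d\omega' .
\]
For real $u$ and $\delta$, we have $\Pi=|e^{u+\delta}\omega-\omega'|^2/|e^u\omega-\omega'|^2$. Writing $\kappa'=\kappa(s',w')$, we deduce from Lemma \ref{formulas} that
\begin{equation}\label{AW}
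\begin{gathered}
A_1=\int p\,\mathcal J_{4,1}[1-w'\kappa']\,d\nu(s'),\qquad A_3=\int p\,\mathcal J_{2,3}[1+(1-w')\kappa']\,d\nu(s'),\\
W=\frac35\int\tilde p\,\mathcal J_{4,3}[\kappa']\,d\nu(s').
\end{gathered}
\end{equation}

From now on $q$ is complex, and $\kappa$ and $\log\beta$ are \emph{independent} complex-valued bounded Borel functions on $(0,1]\times(0,1)$, with the supremum norm $\|\cdot\|$. We take \eqref{xi}, \eqref{AW} and \eqref{g} as definitions, with principal branches. We denote by $\mathcal T_q(\kappa,\log\beta)$ the pair of right-hand sides in \eqref{fixed}, and set
\[
\mathcal O=\{\|\kappa\|<0.02,\ \|\log\beta\|<0.22\}.
\]

\subsection{Uniform estimates}

\begin{lemma}\label{selfmap}
The map $(q,\kappa,\log\beta)\mapsto\mathcal T_q(\kappa,\log\beta)$ is holomorphic on $\{|q|<1/250\}\times\mathcal O$, with values in $\{\|\kappa\|\leq0.0199,\ \|\log\beta\|\leq0.219\}$. Moreover, $\|\xi\|\leq0.0068$ on $\mathcal O$.
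\end{lemma}

\begin{proof}
Let $K=0.02$. Since $\langle|w-\cdot|\rangle\leq\frac23$, we have $\|\xi_0\|\leq K/3$. As $\langle\xi_0\rangle=0$, it follows that $|\langle e^{3\xi_0}\rangle-1|\leq e^K-1-K$. Hence $\|\xi\|\leq0.0068$, and
\[
e^{2\|\xi\|}\leq1.014,\qquad e^{3\|\xi\|}\leq1.021,\qquad e^{4\|\xi\|}\leq1.028 .
\]

The values of $\beta$ lie in the convex sector $|\operatorname{Im}\beta|\leq\theta\operatorname{Re}\beta$, with $\theta=0.224>\tan0.22$. So Lemma \ref{complex} applies to $z$, and gives
\[
\int|N_5|\,d\omega'\leq1.04,\qquad\int|N_7|\,d\omega'\leq1.067,\qquad\Big|\frac{e^u}{e^u-e^{\pm i\gamma}}\Big|\leq\frac{1.224}{\sin\gamma}.
\]
Write $w=\cos^2\vartheta$ and $w'=\cos^2\vartheta'$, with $\vartheta,\vartheta'\in[0,\frac\pi2]$. Then $|\vartheta-\vartheta'|\leq\min(\gamma,\pi-\gamma)$, so that $|w-w'|\leq\sin\gamma$. Therefore $|e^\delta-1|\leq(e^{K/2}-1)\sin\gamma$, and each factor of $\Pi$ is within $0.0124$ of $1$. This yields
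\[
|\Pi^{-3/2}-1|\leq0.039,\qquad|\Pi^{-5/2}|\leq1.065 .
\]

Since $\int N_5\,d\omega'=1$, the terms $\mathcal J_{4,1}$ and $\mathcal J_{2,3}$ in \eqref{AW} differ from $1$ by at most $1.04\,(1.02\cdot1.039-1)\leq0.063$. Moreover, $e^{2\xi}p=\min(1,(s'/s)^3)\,e^\eta$ with $|\eta|\leq4\|\xi\|$. Using $\bar\varrho\geq1$, we obtain
\[
|g-1|\leq(1.028\cdot1.063-1)+1.014\cdot0.004\leq0.097 .
\]
Since $\langle e^{3\xi}\rangle=1$, we get $|\langle e^{3\xi}/g\rangle-1|\leq1.021\cdot0.097/0.903\leq0.11$. Hence
\begin{equation}\label{betabound}
\big|\log g+\log\langle e^{3\xi}/g\rangle\big|\leq-\log0.903-\log0.89\leq0.219 .
\end{equation}

Finally, $\operatorname{Re}\beta\geq e^{-0.22}\cos0.22>\frac35$, so that $|\tilde p|\leq\min(1,(s'/s)^3)$. Thus $|W|\leq\frac35\cdot1.067\cdot1.065\,K\bar\varrho\leq0.0137\,\bar\varrho$, and
\[
\Big|\frac{e^{2\xi}(W+q)}{\bar\varrho\,g}\Big|\leq\frac{1.014\,(0.0137+0.004)}{0.903}\leq0.0199 .
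\]

The integrands in \eqref{AW} are holomorphic in $(\kappa,\log\beta)$ and bounded by a multiple of $(\sin\gamma)^{2-d}$. So each point evaluation of $\mathcal T_q$ is holomorphic. As $\mathcal T_q$ is bounded, Cauchy's estimates show that it is holomorphic for the supremum norm.
\end{proof}

\begin{lemma}\label{real}
Every admissible figure with $0<q<1/250$ gives a fixed point of $\mathcal T_q$ in $\mathcal O$.
\end{lemma}

\begin{proof}
By \eqref{touch} and items 1 and 2 of Lemma \ref{Hlem}, we have $q\geq\frac25\eps(1+\eps)^{-3/2}\geq\eps/4.6$. Hence $\eps\leq0.0184$, and \eqref{kappa} gives $\|\kappa\|\leq0.019$. The proof of \eqref{betabound} uses $\beta$ only through the sector condition, which holds here because $\beta>0$. So \eqref{fixed} gives $\|\log\beta\|\leq0.219$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm2}
Let $\nu$ be any density law, and let $0<q<1/250$.
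\begin{enumerate}
\item There is exactly one admissible figure. Its level surfaces are given by
\[
r(s,w)=s\Big(1+\sum_{n\geq1}q^n\,r_n(s,w)\Big),\qquad|r_n|\leq0.007\cdot250^n,
\]
where $r_n(s,\cdot)$ is a polynomial of degree at most $n$ which does not depend on $q$.
\item The coefficients in \eqref{laplace} satisfy $|J_{2n}|\leq(254\,q)^n$ for all $n\geq1$.
\item If $q\leq1/260$, the series \eqref{laplace} converges absolutely and uniformly to $V_\rho$ on $\R^3\setminus D_1$, and in particular on the surface of the body.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the theorem of Earle and Hamilton \cite{EH}: a holomorphic map from an open ball of a complex Banach space into a concentric ball of smaller radius has a unique fixed point, and all its orbits converge to that point. By Lemma \ref{selfmap}, it applies to $\mathcal T_q$ on $\mathcal O$ for $|q|<1/250$. The iterates of $(0,0)$ are holomorphic in $q$ and uniformly bounded, so the fixed point is holomorphic in $q$ by Vitali's theorem.

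For $0<q<1/250$, an admissible figure exists by Theorem \ref{thm1}. It is determined by this fixed point, by Lemma \ref{real} and \eqref{xi}, and is therefore unique. Cauchy's estimates applied to $e^\xi-1$ give the expansion and the bound on $r_n$.

\emph{Degrees.} Call a holomorphic function of $q$ \emph{graded} if, for every $n$, its coefficient of $q^n$ is a polynomial of total degree at most $n$ in $w$, or in $(w,w')$. The coefficients of these polynomials may depend on $s$, $s'$ and $\gamma$. This property is preserved by sums, products, composition with holomorphic functions, dominated integration in the parameters, and bounded pointwise limits.

Suppose that $\kappa/q$ and $\log\beta$ are graded. Then so are $\xi$, $u$, $\delta$, $\kappa'$ and $w'\kappa'$. Hence, for fixed $s,s',\gamma$, the integrands defining $A_1$, $A_3$ and $W/q$ are graded. The polynomials of degree at most $l$ in $w$ are exactly the $O(i)\times O(j)$-invariant sums of spherical harmonics of degree at most $2l$ on $S^{d-1}$. By the Funk--Hecke formula, this space is preserved by averaging over the points $\omega'$ at angle $\gamma$ from $\omega$. It follows that $A_1$, $A_3$, $W/q$ and $g$ are graded. The image under $\mathcal T_q$ thus satisfies our assumption again.

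By induction the assumption holds for all iterates of $(0,0)$, and hence for the fixed point. In particular $e^{l\xi}$ is graded for every $l$, which completes the proof of item 1.

\emph{Multipoles.} We have
\[
J_{2n}=-\frac3{2n+3}\int s^{2n+3}\big\langle e^{(2n+3)\xi}P_{2n}(\sqrt w)\big\rangle\,d\nu(s).
\]
This formula extends $J_{2n}$ holomorphically to $|q|<1/250$, with $|J_{2n}|\leq\frac35\cdot1.021\cdot1.014^n\leq1.014^n$. The function $P_{2n}(\sqrt w)$ is orthogonal to the polynomials of degree less than $n$ in $w$, so $J_{2n}$ vanishes to order at least $n$ at $q=0$. The Schwarz lemma gives $|J_{2n}|\leq(1.014\cdot250\,|q|)^n$, which proves item 2.

The series \eqref{laplace} therefore converges to a harmonic function on $\{r^2>254\,q\}$, absolutely and uniformly away from the boundary of this set. If $q\leq1/260$, then $254\,q<0.977$, whereas $r^2\geq e^{-2\|\xi\|}>0.986$ on $\R^3\setminus D_1$. The sum equals $V_\rho$ for $r>a$. By analyticity it equals $V_\rho$ on the connected set $\R^3\setminus\overline{D_1}$, and by continuity on $\partial D_1$.
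\end{proof}

\begin{remark}
For $q=0.00345$, item 2 shows that Laplace's series of a hydrostatic Earth converges for $r\geq0.94\,R$, whatever its stable density law.

We do not claim that $q_*$ or $1/250$ is optimal. Existence for all stratifications up to Maclaurin's limit $q\approx0.337$ remains open. So do uniqueness and the convergence of the two series at the rotation rates of the giant planets.
\end{remark}

\end{document}
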